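\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\dtv}{\mathrm d_{\mathsf{TV}}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D_n}
\newcommand{\T}{\mathcal T}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ee}{\mathfrak e}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\Poi}{\mathrm{Poi}}

\title[Uniform cutoff profiles in the TK model]{Uniform cutoff profiles
and optimal rates in the Togashi--Kaneko model with arbitrary mutation
strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
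KhudaBukhsh and Xiang found the bulk and worst-case cutoff profiles of a
two-species Togashi--Kaneko model with $n$ particles and four fixed rate
constants. We let all four constants depend arbitrarily on $n$. We give a
necessary and sufficient condition for cutoff. Whenever it holds, one
explicit formula describes the total variation distance to equilibrium,
uniformly over all initial configurations and all times.

If both species are macroscopic at equilibrium, the formula compares a
planar Gaussian law with a random translate of it, and we bound the error.
For fixed autocatalytic constants and mutation parameters between
$e^{-\sqrt n}$ and $n/\log n$, the error is $O(n^{-1/2})$. This rate is
optimal: for fixed constants we compute the term of order $n^{-1/2}$ in the
worst-case distance, and show that it vanishes identically only when the
autocatalytic constants are equal. For equal mutation parameters we also
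locate a sharp threshold, of order $n\log\log n/\log n$, beyond which the
boundary configurations are no longer the worst.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We describe the distance to equilibrium of the two-species Togashi--Kaneko
(TK) model of KhudaBukhsh and Xiang \cite{KX}, from every initial
configuration and at every time, with rate constants that may depend on the
population size. We decide exactly when cutoff occurs, and we find the
optimal rate of convergence to the profiles of \cite{KX}.

\subsection{The Togashi--Kaneko model}
Togashi and Kaneko \cite{TK} studied autocatalytic networks in which a few
molecules can change the macroscopic behaviour. A version with mutations
was analysed in \cite{Fu}. In the fixed-population variant of \cite{KX},
each of $n$ particles has type $0$ or $1$. If type $1$ has density $m$, a
particle switches at rate
\begin{equation}\label{eq:flip}
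 0\to1:\ \ (1-m)\Bigl(\kappa_1m+\frac{\iota_1}{n}\Bigr),
 \qquad
 1\to0:\ \ m\Bigl(\kappa_2(1-m)+\frac{\iota_2}{n}\Bigr).
\end{equation}
Put $\alpha_*=\kappa_1/(\kappa_1+\kappa_2)$ and
$\lambda_*=\kappa_1\kappa_2/(\kappa_1+\kappa_2)$. For fixed constants,
\cite[Theorems 1 and 2]{KX} give a Gaussian profile at time
$(2\lambda_*)^{-1}\log n$ when the initial density stays away from $0$ and
$1$. By \cite[Theorem 3]{KX}, the worst-case distance at time
$T_n+s/\lambda_*$ tends to a Gaussian-mixture profile $\mathcal P(s)$, where
\[
 T_n=\Bigl(\frac1{\min\{\kappa_1,\kappa_2\}}+\frac1{2\lambda_*}\Bigr)\log n .
\]
No rate of convergence is given for these limits.

\subsection{Convergence profiles and the effect of mutations}
Two statistics remember the initial state: the number of ones, and the
overlap with the initial set of ones. They relax at rates $\lambda$ and
$\gamma$, with $\gamma<\lambda<2\gamma$. Their displacements from
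equilibrium are explicit functions of two gamma variables, whose parameters
come from the three roots of the drift. Theorem~\ref{thm:uniform} expresses
the distance to equilibrium through these displacements, with an error
bound. Theorem~\ref{thm:rate} shows that the order $n^{-1/2}$ of this bound
cannot be improved. Theorem~\ref{thm:all} treats all parameter sequences.

For fixed $\kappa_1,\kappa_2$ and $\iota_1=\iota_2=\iota(n)$, the resulting
picture is as follows (Theorem~\ref{thm:phases}), with
\begin{equation}\label{eq:iotac}
 \iota_c=\frac{\kappa_1^2\kappa_2^2}{\kappa_1^3+\kappa_2^3}\,
 \frac{n\log\log n}{\log n}.
\end{equation}
\begin{center}
\begin{tabular}{llll}
mutation strength & window & profile & worst start\\ \hline
$\iota=O(1/\log n)$ & no cutoff & & \\
$1/\log n\ll\iota\ll1$ & $1/\iota$ & $\min\{1,e^{-s}\}$ & boundary\\
$\iota$ fixed \cite{KX} & $1/\lambda_*$ & Gaussian mixture & boundary\\
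$1\ll\iota\le(1-\epsilon)\iota_c$ & $1/\lambda_*$ & Gaussian & boundary\\
$\iota\ge(1+\epsilon)\iota_c$ & $1/\gamma$ & Gaussian & not the boundary
\end{tabular}
\end{center}

\subsection{Relation to earlier work and proof strategy}
The closest work is \cite{KX}. From it we take the model and the idea that
a gamma amplitude created at the boundary becomes a random displacement at
equilibrium. Random delays of this kind were described by Barbour, Hamza,
Kaspi and Klebaner \cite{BHKK}. Barbour, Brightwell and Luczak \cite{BBL}
and He, Luczak and Ross \cite{HLR} prove cutoff with a constant window for
density-dependent chains with fixed rate functions. For birth--death chains,
Ding, Lubetzky and Peres \cite{DLP} and Chen and Saloff-Coste \cite{CS}
characterise cutoff. Their criteria apply to our count process, but not to
the configuration chain.

The reduction of a mean-field spin system to two statistics is due to Levin,
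Luczak and Peres \cite{LLP}. Karageorgiou and Prodromidis \cite{KP} use it,
together with a coordinate that linearises the limiting flow, to find the
profile of the high-temperature Curie--Weiss model. Olesker-Taylor and Schmid
\cite{OS} find Gaussian, Poisson and Gumbel profiles for the
Bernoulli--Laplace urn. The same three shapes arise from our overlap.

The proof has three ingredients. Far from equilibrium, imaginary powers of
the linearising coordinates, corrected by ratios of gamma functions, are
approximate eigenfunctions up to the boundary. Near equilibrium, we construct
an approximate solution of the forward equation and obtain a local Edgeworth
expansion. Finally, given the count path, the overlap is a sum of independent
Bernoulli variables whose parameters dominate the equilibrium ones.
Preservation of real zeros is familiar from the exclusion process
\cite{BoBrLi}. We estimate ratios of Bernoulli-sum probabilities by tilting
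and Darroch's theorem \cite{Darroch}, following Pitman \cite{Pitman}.

\subsection{Organisation of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:main} contain the notation and the
results. Sections~\ref{sec:count} and~\ref{sec:overlap} treat the count and
the overlap. Theorem~\ref{thm:uniform} is proved in
Section~\ref{sec:uniform}, Theorem~\ref{thm:all} in Section~\ref{sec:all},
and Theorems~\ref{thm:rate} and~\ref{thm:phases} in Section~\ref{sec:worst}.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{The count process and its drift}
Let $(\sigma_t)$ be the chain on $\{0,1\}^n$ with rates \eqref{eq:flip},
where $\kappa_1,\kappa_2,\iota_1,\iota_2>0$ may depend on $n$. The number
$K_t$ of ones is a birth--death chain with rates
\[
 b(y)=(1-y/n)^2(\kappa_1y+\iota_1),\qquad
 d(y)=(y/n)^2\bigl(\kappa_2(n-y)+\iota_2\bigr).
\]
Given the path of $K$, each jump flips a uniformly chosen site of the
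appropriate type. Define the polynomials
\[
 F=b-d,\qquad G=b+d,\qquad R(y)=\frac{b(y)}{n-y}+\frac{d(y)}y .
\]
The cubic $F$ has a positive leading coefficient, and $F(0)>0>F(n)$. Hence
there are unique $\ell_0,\ell_1>0$ and $y_*=n\alpha\in(0,n)$ such that
\[
 F(y)=\frac{\kappa_1+\kappa_2}{n^2}\,a_0(y)\,a_1(y)\,(y_*-y),
 \qquad a_0(y)=y+\ell_0,\quad a_1(y)=n-y+\ell_1 .
\]
Set
\begin{gather*}
 N=n\alpha(1-\alpha),\qquad \lambda=-F'(y_*),\qquad \gamma=R(y_*),\qquad
 \varsigma^2=\gamma N/\lambda,\\
 \theta=\frac{n\alpha+\ell_0}{n+\ell_0+\ell_1},\qquad
 \vartheta=\frac{n\alpha_*+\ell_0}{n+\ell_0+\ell_1},\qquad
 \iota_{\min}=\min\{\iota_1,\iota_2\}.
\end{gather*}
Then $b(y_*)=d(y_*)=\gamma N$, and logarithmic differentiation gives
\begin{equation}\label{eq:ratio}
 \frac\lambda\gamma=1+\frac{(1-\alpha)\iota_1}{\kappa_1y_*+\iota_1}
 +\frac{\alpha\iota_2}{\kappa_2(n-y_*)+\iota_2}\in(1,2).
\end{equation}
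By \emph{reflection} we mean the exchange of the two species.

\subsection{Notations}
Let $\mu$ be the invariant law and $\pi$ the invariant count law. The chain
is reversible, and $\mu$ is uniform on each level set of the count. Write
$\mu_\partial=\pi(0)+\pi(n)$ for the mass of the boundary configurations
$\mathbf0$ and $\mathbf1$. Let $\D(t;\sigma)$ be the total variation distance
between $\mu$ and the law at time $t$ from $\sigma$, and put
\[
 \D(t)=\max_\sigma\D(t;\sigma),\qquad
 \tmix(\epsilon)=\inf\{t:\D(t)\le\epsilon\}.
\]
\emph{Cutoff} means that $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for every
$\epsilon\in(0,1)$.

The standard normal density and distribution function are $\varphi$ and
$\Phi$, and $\Gamma_a$ is a gamma variable with shape $a$ and scale one. For
a random vector $V$ and an independent standard Gaussian vector $Z$, put
\[
 \T(V)=\dtv\bigl(\operatorname{Law}(Z+V),\operatorname{Law}(Z)\bigr).
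\]
If $V$ is deterministic, then $\T(V)=\mathcal G(|V|)$, where
$\mathcal G(r)=2\Phi(r/2)-1$. For a scalar $Y>0$ the likelihood ratio is
monotone, so that
\begin{equation}\label{eq:scalar}
 \T(Y)=\max_{z\in\R}\bigl\{\E\Phi(z+Y)-\Phi(z)\bigr\}.
\end{equation}

\section{Main results}\label{sec:main}

For $p\in(0,1)$, let
\[
 H_p(w_0,w_1)=\Bigl(\frac{a_0(y_*)}{w_0}\Bigr)^{1-p}
              \Bigl(\frac{a_1(y_*)}{w_1}\Bigr)^{p},
 \qquad H_p(y)=H_p\bigl(a_0(y),a_1(y)\bigr).
\]
Given $0\le k\le n$, let $W=(W_0,W_1)$ have independent gamma coordinates
with shapes $a_0(k)$, $a_1(k)$ and scale one. The \emph{displacement}
$V_k(t)=(A,B)$ is defined by
\begin{equation}\label{eq:V}
 A=\frac{k-y_*}{\varsigma}\,e^{-\lambda t}H_\theta(W),\qquad
 B=\sqrt{\frac{k(n-k)}N}\;e^{-\gamma t}H_\vartheta(W).
\end{equation}
Replacing $W$ by its mean gives a deterministic vector
$\bar V_k(t)=(\bar A_k(t),\bar B_k(t))$.

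\subsection{The uniform convergence profile}

\begin{thm}[Uniform profile]\label{thm:uniform}
For every $\varepsilon_0\in(0,1/2)$ there is $C=C(\varepsilon_0)$ with the
following property. If $\varepsilon_0\le\alpha\le1-\varepsilon_0$, then for
every configuration $\sigma$ with $k$ ones and every $t\ge0$,
\[
 \bigl|\D(t;\sigma)-\T(V_k(t))\bigr|
 \le\frac{C}{\sqrt{\min\{k,n-k\}+n^{\gamma/\lambda}}}+C\mu_\partial .
\]
\end{thm}

The hypothesis says that $(\kappa_1+\iota_1/n)/(\kappa_2+\iota_2/n)$ is
bounded above and below. For large $N$, Lemma~\ref{lem:pi} gives
$\mu_\partial\le Ce^{-cN}\lambda/\iota_{\min}$. The first error term is
always $O(n^{-1/4})$, and it is $O(n^{-1/2})$ in the bulk. If
$\kappa_1,\kappa_2$ are fixed and $e^{-\sqrt n}\le\iota_1,\iota_2\le n/\log n$,
then \eqref{eq:ratio} shows that the whole error is $O(n^{-1/2})$, uniformly
in $\sigma$ and $t$. For fixed constants and $k/n\to m\in(0,1)$, we recover
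\cite[Theorem 1]{KX}.

\subsection{The optimal rate for the worst-case profile}
Fix the four constants. Put
$H_*=\alpha_*^{1-\alpha_*}(1-\alpha_*)^{\alpha_*}$ and
\[
 Y_{0,k}(s)=\sqrt{\frac{\kappa_1}{\kappa_2}}\,H_*e^{-s}\,
 \Gamma_{k+\iota_1/\kappa_1}^{-(1-\alpha_*)},\qquad
 Y_{1,k}(s)=\sqrt{\frac{\kappa_2}{\kappa_1}}\,H_*e^{-s}\,
 \Gamma_{k+\iota_2/\kappa_2}^{-\alpha_*}.
\]
For $i=0,1$, let $\mathcal P_i(s)=\T(Y_{i,0}(s))$ and
$T_n^{(i)}=(\kappa_{i+1}^{-1}+(2\lambda_*)^{-1})\log n$. By reflection we may
assume $\kappa_1\le\kappa_2$. The profile $\mathcal P$ of \cite{KX} is then
$\mathcal P_0$ if $\kappa_1<\kappa_2$, and $\max\{\mathcal P_0,\mathcal P_1\}$
if $\kappa_1=\kappa_2$.

\begin{thm}[Optimal rate and second-order term]\label{thm:rate}
Fix $\kappa_1\le\kappa_2$ and $\iota_1,\iota_2$. Then
\begin{equation}\label{eq:worstuniform}
 \sup_{t\ge0}\Bigl|\D(t)-\max_{i=0,1}
 \mathcal P_i\bigl(\lambda_*(t-T_n^{(i)})\bigr)\Bigr|=O(n^{-1/2}).
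\end{equation}
For every fixed $s\in\R$,
\begin{equation}\label{eq:second}
 \D(T_n+s/\lambda_*)=\mathcal P(s)+\frac{\mathcal Q(s)}{\sqrt n}+o(n^{-1/2}),
\end{equation}
where, with $Y=Y_{0,0}(s)$ and $z=z(s)$ the unique solution of
$\E\varphi(z-Y)=\varphi(z)$,
\[
 \mathcal Q(s)=-\frac{5(\kappa_2-\kappa_1)}{6\sqrt{\kappa_1\kappa_2}}\,
 \E\bigl[Y(2Y-z)\varphi(z-Y)\bigr].
\]
If $\kappa_1\ne\kappa_2$, then $\mathcal Q$ is not identically zero.
\end{thm}

The proof also shows that, for $\kappa_1<\kappa_2$, the error in
Theorem~\ref{thm:uniform} at $\sigma=\mathbf0$ and $t=T_n+s/\lambda_*$ is
$(|\mathcal Q(s)|+o(1))n^{-1/2}$. We make no claim of optimality for the
weaker bound that Theorem~\ref{thm:uniform} gives for small minorities under
strong mutation.

\subsection{Arbitrary parameters}
When $\alpha$ approaches $0$ or $1$, the overlap need not be Gaussian. Put
$\beta^2=Nk(n-k)/n^2$ and, with $(A,B)=V_k(t)$,
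\[
 \T_k^\circ(t)=\dtv\Bigl(\E\bigl[\mathcal N(A,1)\otimes
 \Poi(\beta^2+\beta B)\bigr],\ \mathcal N(0,1)\otimes\Poi(\beta^2)\Bigr).
\]

\begin{thm}[Cutoff criterion and profile]\label{thm:all}
Let $\kappa_1,\kappa_2,\iota_1,\iota_2$ be arbitrary positive sequences.
\begin{enumerate}
\item[(a)] Cutoff holds if and only if
\begin{equation}\label{eq:criterion}
 N\to\infty\qquad\text{and}\qquad\frac{\iota_{\min}}{\lambda}\log N\to\infty .
\end{equation}
In that case $\mu_\partial\to0$, and the window is
$O(\lambda^{-1}+\iota_{\min}^{-1})$.
\item[(b)] If $N\to\infty$ and $\mu_\partial\to0$, then
$\D(t;\sigma)-\T_k^\circ(t)\to0$ uniformly in $t\ge0$ and $\sigma$, where $k$
is the number of ones in $\sigma$.
\end{enumerate}
\end{thm}

\begin{thm}[Dependence on the mutation strength]\label{thm:phases}
Fix $\kappa_1\le\kappa_2$ and $\epsilon\in(0,1)$, and let
$\iota_1=\iota_2=\iota(n)$. Cutoff holds if and only if $\iota\log n\to\infty$.
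\begin{enumerate}
\item[(a)] If $\iota\to0$ and $\log(1/\iota)=o(n)$, then both $\D(t)$ and
$\D(t;\mathbf0)$ equal $\min\{1,e^{-\iota(t-T_n)}\}+o(1)$, uniformly in
$t\ge0$.
\item[(b)] If $\iota\to\infty$, define $t_n^*$ by
$\max_k|\bar V_k(t_n^*)|=1$. Then $\D(t_n^*+s/\gamma)\to\mathcal G(e^{-s})$
for every $s$.
\item[(c)] Let $\iota_c$ be as in \eqref{eq:iotac}. If
$1\ll\iota\le(1-\epsilon)\iota_c$, the profile in (b) is attained from
$\mathbf0$, and
\begin{equation}\label{eq:tboundary}
 t_n^*=\frac{\log n}{2\lambda}+\frac1{\kappa_1}\log\frac{\kappa_1n}{\iota}
 +\frac1{\lambda_*}\log\bigl(H_*\sqrt{\kappa_1/\kappa_2}\bigr)+o(1).
\end{equation}
If $\iota\ge(1+\epsilon)\iota_c$, then $\D(t_n^*+s/\gamma;\sigma)\to0$ for
$\sigma\in\{\mathbf0,\mathbf1\}$ and every $s$.
\end{enumerate}
\end{thm}

\section{Quantitative approximations for the count process}\label{sec:count}

In Sections~\ref{sec:count}--\ref{sec:all} we rescale time so that
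$\lambda=1$; then $1/2<\gamma<1$. Unless stated otherwise, $N$ is large and
$c,C$ are absolute constants. Put $L=N^{\epsilon_1}$. We write $\Ot(x)$ for a
quantity bounded by $CL^{C'}x$, where $C'$ does not depend on $\epsilon_1$.
The constant $\epsilon_1>0$ is so small that every factor $L^{C'}$ below is
at most $N^{1/100}$. We write $u=y-y_*$ and
\[
 I=\{y:|u|\le N^{4/5}\},\qquad I'=\{y:|u|\le2N^{4/5}\},\qquad
 \tau=\inf\{t:K_t\in I\}.
\]
A jump from $y$ flips one of $r$ sites, where $r=n-y$ for a birth and $r=y$
for a death. Let
\[
 \delta_t=\prod_{\text{jumps in }[0,t]}\Bigl(1-\frac1r\Bigr),\qquad
 \Delta_t=\frac{k(n-k)}n\,\delta_t,\qquad k=K_0 .
\]
The product $\delta_t$ first vanishes at the time $\zeta$ of the first jump
into $\{0,n\}$.

\subsection{The rates and the invariant count law}

\begin{lemma}\label{lem:rates}
We have
\begin{equation}\label{eq:identities}
 F\Bigl(\frac1u-\frac{1-\theta}{a_0}+\frac\theta{a_1}\Bigr)=-1,\qquad
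 F\Bigl(-\frac{1-\vartheta}{a_0}+\frac\vartheta{a_1}\Bigr)=R-\gamma,
\end{equation}
\begin{equation}\label{eq:iota}
 \iota_1=\frac{\ell_0}{1-\theta}\cdot\frac{y_*}{y_*+\ell_0}\cdot
 \frac{n+\ell_1}{n+\ell_0+\ell_1}.
\end{equation}
For $0\le y\le n$, the following bounds and their reflections hold:
\begin{equation}\label{eq:bbounds}
 b(y)\le\frac{(n-y)^2}N,\qquad b(y)\le N\Bigl(1+\frac{|u|}N\Bigr)^2,\qquad
 b(y)\le a_0(y)\,\frac{n-y}{n-y_*}.
\end{equation}
For $0<y<n$,
\begin{equation}\label{eq:logslope}
 \frac1y+\frac1{n-y}\le-\Bigl(\log\frac bd\Bigr)'(y)\le\frac2y+\frac2{n-y}.
\end{equation}
For $|u|\le N/2$ we have $b,d\asymp N$. There the $i$th derivatives of $b,d$
are $O(N^{1-i})$, and those of $b/(n-y)$ and $d/y$ are $O(N^{-i})$.
\end{lemma}

\begin{proof}
The first identity is the partial fraction expansion of $1/F$. Put
$\kappa=\kappa_1+\kappa_2$. The sum of the roots of $F$ gives
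$\iota_2-\iota_1=\kappa(y_*+\ell_1-\ell_0-n\alpha_*)$. Therefore
\[
 R-\gamma=\frac u{n^2}\bigl(\kappa(n-y-y_*)+\iota_2-\iota_1\bigr)
 =\frac{\kappa u}{n^2}\bigl((1-\vartheta)a_1-\vartheta a_0\bigr),
\]
which is the second identity. Formula \eqref{eq:iota} is $F(0)=\iota_1$. Next,
\begin{equation}\label{eq:bfactor}
 b(y)=\gamma N\Bigl(\frac{n-y}{n-y_*}\Bigr)^2\,
 \frac{\kappa_1y+\iota_1}{\kappa_1y_*+\iota_1},
\end{equation}
and the last factor lies between $1$ and $y/y_*$. Since $y_*,n-y_*\ge N$ and
$y_*(n-y_*)=nN$, this gives the first two bounds in \eqref{eq:bbounds} and the
assertions for $|u|\le N/2$. Both $\kappa_1$ and $\iota_1/\ell_0$ are at most
$1/(1-\alpha)$, by $b(y_*)\le N$ and \eqref{eq:iota} respectively. This gives
the third bound. Direct differentiation gives \eqref{eq:logslope}.
\end{proof}

Put $q(y)=\pi(y)b(y)=\pi(y+1)d(y+1)$. For $1\le k_0\le n-1$, let
\[
 \Sigma(k_0)=\sum_{y=1}^{k_0-1}\frac{\pi[1,y]}{q(y)}
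 +\sum_{y=k_0+1}^{n-1}\frac{\pi[y,n-1]}{q(y-1)} .
\]
By the usual passage-time formula, $\Sigma(k_0)$ bounds the mean hitting time
of $k_0$ for the chain in which jumps into $\{0,n\}$ are suppressed.

\begin{lemma}\label{lem:pi}
Let $k_0=\lfloor y_*\rfloor$. Then $\Sigma(k_0)\le C\log N$, and both
$\pi[1,k_0]$ and $\pi[k_0,n-1]$ are at least $c\pi[1,n-1]$. Moreover,
\[
 \pi(|u|>L\varsigma)\le Ce^{-cL^2}+\mu_\partial,\qquad
 \iota_1\pi(0)+\iota_2\pi(n)\le Ce^{-cN}\pi[1,n-1].
\]
\end{lemma}

\begin{proof}
We have $q(y)/q(y-1)=b(y)/d(y)$, so $q$ increases up to $k_0$ and then
decreases. By \eqref{eq:logslope}, $|\log(b/d)|\ge c\min\{1,|u|/N\}$. Let
$1\le j\le y_*-1$ and $x=y_*-j$. A geometric bound on the first half of
$[j,y_*]$, and monotonicity on the second half, give
$\sum_{y=j}^{k_0}q(j)/q(y)\le C(1+N/x)$. Since $N/x\ge1-\alpha$, we have
$1+N/x\le2(\alpha+N/x)=2y_*(n-j)/(nx)$. With \eqref{eq:bfactor} this yields
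\[
 \frac{1+N/x}{b(j)}\le\frac{4N}{x}\Bigl(\frac1j+\frac1{n-j}\Bigr).
\]
The sum of the right side over $j$ is at most
$CN\{y_*^{-1}\log y_*+(n-y_*)^{-1}\log(n-y_*)\}\le C\log N$. Writing
$\pi(j)=q(j)/b(j)$ and exchanging summations bounds the first sum in
$\Sigma(k_0)$. The second is bounded by reflection; a site within distance one
of $y_*$ contributes $O(1/N)$.

By \eqref{eq:logslope} again, $q(y)\le Cq(k_0)e^{-c\min\{u^2/N,N\}}$ for all
$y$, and $q(y)\ge cq(k_0)$ for $|u|\le\sqrt N$. Use $\pi(y)=q(y)/b(y)$ below
$y_*$ and $\pi(y)=q(y-1)/d(y)$ above it. These denominators are of order $N$
for $|u|\le N/2$, and we have just seen that their reciprocals sum to
$O(\log N)$ over $[1,n-1]$. Hence $\pi[1,k_0]$ and $\pi[k_0,n-1]$ are both of
order $q(k_0)/\sqrt N$. The remaining bounds follow, since
$q(0)=\iota_1\pi(0)$ and $q(n-1)=\iota_2\pi(n)$.
\end{proof}

\subsection{The random entrance amplitudes}
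Define
\[
 \hat H=\frac{K_\tau-y_*}{k-y_*}\,H_\theta(K_\tau)\,e^{\tau},\qquad
 \hat H'=\delta_\tau H_\vartheta(K_\tau)\,e^{\gamma\tau},
\]
where the fraction is read as $1$ if $\tau=0$. Let $\hat V=(\hat A,\hat B)$ be
given by \eqref{eq:V} with $\hat H,\hat H'$ in place of
$H_\theta(W),H_\vartheta(W)$. A \emph{test function} is a function on $\R^2$
whose derivatives of orders $0,\dots,5$ are bounded by one.

\begin{lemma}\label{lem:entrance}
For $1\le k\le n-1$ and every test function $g$,
\[
 \E\bigl[g(\log\hat H,\log\hat H');\,\delta_\tau>0\bigr]
 =\E g\bigl(\log H_\theta(W),\log H_\vartheta(W)\bigr)+\Ot(N^{-3/5}).
\]
In particular, $\PP(\delta_\tau=0)=\Ot(N^{-3/5})$. For $k\in\{0,n\}$ the
estimate holds, without the restriction to $\{\delta_\tau>0\}$, if $g$ depends
only on its first variable.
\end{lemma}

\begin{proof}
Assume first that $a_0(k),a_1(k)\ge1$. Let $z,z'$ be purely imaginary. Put
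$\Omega=1+|z|+|z'|$, $s_0=(1-\theta)z+(1-\vartheta)z'$ and
$s_1=\theta z+\vartheta z'$. When $W$ has shapes $a_0(y),a_1(y)$,
\[
 \Psi(y):=\E\bigl[H_\theta(W)^zH_\vartheta(W)^{z'}\bigr]
 =\prod_{i=0,1}a_i(y_*)^{s_i}\frac{\Gamma(a_i(y)-s_i)}{\Gamma(a_i(y))}.
\]
Clearly $|\Psi|\le1$. For $a\ge1$, the variable $\log(\Gamma_a/a)$ has mean
and second moment $O(1/a)$, and uniformly exponential tails. Hence
\begin{equation}\label{eq:PsiI}
 \Psi(y)=H_\theta(y)^zH_\vartheta(y)^{z'}+O(\Omega^2/N),\qquad y\in I .
\end{equation}
Let $k\notin I$, and consider $X_t=|K_t-y_*|^z\delta_t^{z'}\Psi(K_t)$, with
$0^{z'}=0$. A birth from $y\notin I$ multiplies $X$ by
\[
 \Bigl(1-\frac{s_0}{a_0}\Bigr)\cdot\Bigl(1+\frac1u\Bigr)^z
 \Bigl(1-\frac1{n-y}\Bigr)^{z'}\frac{a_1-1}{a_1-1-s_1}.
\]
The last three factors have modulus at most one. Their product is $1+e$, where
\[
 e=\frac zu-\frac{z'}{n-y}+\frac{s_1}{a_1}
 +O\Bigl(\frac{\Omega^2}{u^2}+\frac{\Omega^2}{(n-y)^2}\Bigr),\qquad
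 |e|\le\frac{C\Omega}{|u|}+\frac{C\Omega}{n-y}.
\]
This is Taylor's formula if $n-y\ge2$, and is trivial if $n-y=1$. By
\eqref{eq:bbounds},
\[
 b(y)\Bigl(\frac1{u^2}+\frac1{(n-y)^2}+\frac1{a_0|u|}+\frac1{a_0(n-y)}\Bigr)
 \le C\Bigl(\frac N{u^2}+\frac1N\Bigr)\le CN^{-3/5}.
\]
Deaths are treated by reflection. Thus, before $\tau$, the drift of $X$ is $X$
times
\[
 F\Bigl(\frac zu-\frac{s_0}{a_0}+\frac{s_1}{a_1}\Bigr)-z'R+O(\Omega^2N^{-3/5})
 =-z-\gamma z'+O(\Omega^2N^{-3/5}),
\]
by \eqref{eq:identities}. Lemma~\ref{lem:pi} gives
$\E[\tau\wedge\zeta]\le C\log N$. For $k=0$ we also use that $\iota_1\ge1/2$
when $\ell_0\ge1$, by \eqref{eq:iota}, and similarly for $k=n$. Dynkin's
formula for $e^{(z+\gamma z')t}X_t$ and \eqref{eq:PsiI} now give
\[
 \E\bigl[\hat H^z(\hat H')^{z'};\,\delta_\tau>0\bigr]
 =\Psi(k)+O(\Omega^2N^{-3/5}\log N).
\]
For $k\in I$ this is \eqref{eq:PsiI} itself.

Take a smooth $g_0:\R^2\to[0,1]$ with bounded derivatives, equal to one within
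distance $L$ of $(\log H_\theta(k),\log H_\vartheta(k))$ and zero beyond
distance $2L$. The Fourier transforms of $g_0$ and $gg_0$ are
$O(L^2\Omega^{-5})$. Fourier inversion proves the estimate for these two
functions. For $g_0$, the expectation on the right side is $1-O(e^{-cL})$.
The part $g(1-g_0)$ therefore contributes $\Ot(N^{-3/5})$ to each side.

By reflection, it remains to treat $k=0$ with $\ell_0<1$. Let $E$ be an
independent standard exponential variable. In law, $\log\hat H$ equals its
counterpart for $k=1$ plus $E/\iota_1+O(1/N)$. Also
$\Gamma_{\ell_0}\overset d=\Gamma_{1+\ell_0}e^{-E/\ell_0}$. So
$\log H_\theta(W)$ equals its counterpart for $k=1$ plus $(1-\theta)E/\ell_0$,
up to $O(1/n)$ in $L^1$. By \eqref{eq:iota}, the rates of the two exponential
variables have ratio $1+O(1/N)$. Their laws thus differ by $O(1/N)$ in total
variation, and the claim follows from the case $k=1$.
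\end{proof}

\subsection{A local expansion near equilibrium}
Let $k\in I$, and let $m$ solve $\dot m=F(m)$ with $m(0)=k$. Put
$A=\bar A_k(t)$ and $\bar\delta_t=\exp\{-\int_0^tR(m(s))\,\dd s\}$. By
\eqref{eq:identities},
\begin{equation}\label{eq:flow}
 (m(t)-y_*)H_\theta(m(t))=\varsigma A,\qquad
 \bar\delta_t=e^{-\gamma t}H_\vartheta(k)/H_\vartheta(m(t)).
\end{equation}
Note that $H_p(y)=1+O(|u|/N)$ on $I'$. Write
$\delta_t=\bar\delta_t(1+\varepsilon)$, and let $\mathcal S$ be the event that
$K$ stays in $I'$ up to time $t$. The numbers $c_F=\varsigma^2F''(y_*)$ and
$c_G=G'(y_*)$ are bounded. We write $\mathrm{He}_i$ for the monic Hermite
polynomials.

\begin{lemma}\label{lem:local}
Let $k\in I$ and $0\le t\le L$.
\begin{enumerate}
\item[(a)] $\PP(\mathcal S^c)+\E[\varepsilon^2;\mathcal S]=\Ot(1/N)$. For all
$r,p\ge1$,
$\PP(|K_t-m(t)|>r\varsigma)\le C_pr^{-p}+\Ot(1/N)$.
\item[(b)] Suppose also that $|A|\le L^2$ and $e^{-t}\le CL^2N^{-3/10}$. Then,
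for $j=0,1$ and with $x=u/\varsigma$,
\[
 \sum_{y:|x|\le L}\Bigl|\E\bigl[(1+\varepsilon)^j;K_t=y,\mathcal S\bigr]
 -\frac{\varphi(x-A)}\varsigma\Bigl(1+\frac{P_j(x,A)}\varsigma\Bigr)\Bigr|
 =\Ot(N^{-3/5}).
\]
Here
\[
 P_j(x,A)=\Bigl(h_j-\frac{c_F}2A^2\Bigr)(x-A)
 +\frac{2c_F+c_G}2A\,\mathrm{He}_2(x-A)+\frac{c_F+c_G}6\mathrm{He}_3(x-A),
\]
and the bounded numbers $h_j$ do not depend on $k$ or $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{An approximate solution.} Fix $j\in\{0,1,2\}$. The function
$p_t(y)=\E[(1+\varepsilon)^j;K_t=y,\mathcal S]$ solves the forward equation,
killed outside $I'$, of the operator
\[
 f\mapsto b\Bigl(1-\frac1{n-y}\Bigr)^jf(y+1)+d\Bigl(1-\frac1y\Bigr)^jf(y-1)
 +\bigl(jR(m)-G\bigr)f(y).
\]
Its off-diagonal entries are nonnegative and its row sums on $I'$ are
$O(N^{-1/5})$. The evolution is therefore bounded on $\ell^1(I')$ up to time
$L$. Put $\xi=i\sin\omega$, $\chi=1-\cos\omega$ and $\tilde R=b/(n-y)-d/y$. Up
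to an operator of norm $O(1/N)$, the operator above multiplies $e^{i\omega y}$
by
\begin{equation}\label{eq:symbol}
 (F-j\tilde R)(y)\,\xi-(G-jR)(y)\,\chi-j\bigl(R(y)-R(m)\bigr).
\end{equation}
This is a polynomial in $y$, so it makes sense on all of $\mathbb Z$.

With all coefficients evaluated at $m(t)$, let $v,w,h$ start from zero and
solve
\begin{equation}\label{eq:odes}
\begin{gathered}
 \dot v=2F'v+G,\qquad \dot w=3F'w+3F''v^2+3G'v+F,\\
 \dot h=F'h+\tfrac12F''v-j(\tilde R+R'v).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:rates}, $v\asymp N\min\{t,1\}$, $|m-k|+|w|\le Cv$ and
$|h|\le C$. Define a signed measure $g_t$ on $\mathbb Z$, of total mass one, by
\[
 \hat g_t(\omega)=\sum_yg_t(y)e^{i\omega y}
 =\exp\Bigl\{ik\omega+(m-k+h)\xi-v\chi+\tfrac16(w-m+k)\xi^3\Bigr\}.
\]
Then $g_0=p_0$ and $|\hat g_t|=e^{-v\chi}$.

\emph{The residual.} Put $\rho=\sqrt{1+v}\le C\sqrt N$. For a polynomial
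$Q=\sum c_{ab}\xi^a\chi^b$ of bounded degree, write $Q=O_*(r)$ if
$\sum|c_{ab}|\rho^{-a-2b}\le Cr$. The operator $\partial=-i\,\dd/\dd\omega$
satisfies $\partial\xi=1-\chi$ and $\partial\chi=-\xi$, so it maps $O_*(r)$ to
$O_*(\rho r)$. The transform of $(y-m)^ig_t(y)$ is $Q_i\hat g_t$, where
$Q_{i+1}=Q_1Q_i+\partial Q_i$. Using $\xi^2=-2\chi+\chi^2$, we find
\[
 Q_1=v\xi+h+\tfrac12w\xi^2+O_*(\rho^{-2}),\qquad
 Q_2=v^2\xi^2+v+O_*(\rho),\qquad Q_i=O_*(\rho^i).
\]
If a sequence $e$ has transform $Q\hat g_t$ with $Q=O_*(r)$, then
Cauchy--Schwarz and Parseval's identity give
\begin{equation}\label{eq:l1}
 \|e\|_1\le C\rho^{1/2}\bigl(\|e\|_2+\rho^{-1}\|(y-m)e\|_2\bigr)\le Cr .
\end{equation}
In particular, $\sum_y|y-m|^p|g_t(y)|\le C_pN^{p/2}$ for every $p$.

Expand \eqref{eq:symbol} in powers of $y-m$, and sum it against
$g_t(y)e^{i\omega y}$. By Lemma~\ref{lem:rates}, the result is $\hat g_t$ times
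\begin{align*}
 &(F-j\tilde R)\xi+F'\bigl(-2v\chi+h\xi+\tfrac12w\xi^3\bigr)
 +\tfrac12F''(v^2\xi^3+v\xi)\\
 &\qquad-G\chi+\tfrac12G'v\xi^3-jR'v\xi+O_*(\rho^{-2}).
\end{align*}
By \eqref{eq:odes}, this factor is $\partial_t\log\hat g_t+O_*(\rho^{-2})$.
Restricting $g_t$ to $I'$ creates boundary terms, which are $O(N^{-2})$ by the
moment bound. So $g_t$ solves the equation of $p_t$ up to $O(\rho^{-2})$ in
$\ell^1$. Duhamel's formula yields
\begin{equation}\label{eq:duhamel}
 \|p_t-g_t\|_1\le\frac C{N^2}+C\int_0^t\frac{\dd s}{1+N\min\{s,1\}}=\Ot(1/N).
\end{equation}
Comparing total masses for $j=0,1,2$, and using the moment bound, proves (a).

\emph{The expansion.} Under the hypotheses of (b) we have $v\asymp N$, and the
exponent of $\hat g_t$ is
$i\omega(m+h)-v\omega^2/2+w(i\omega)^3/6+O(N\omega^4+|\omega|^3)$. With
$x'=(y-m)/\sqrt v$, Fourier inversion gives
\begin{equation}\label{eq:edgeworth}
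 g_t(y)=\frac{\varphi(x')}{\sqrt v}\Bigl(1+\frac{hx'}{\sqrt v}
 +\frac{w\,\mathrm{He}_3(x')}{6v^{3/2}}\Bigr)+O(N^{-3/2}).
\end{equation}
By \eqref{eq:identities},
$uH_\theta(y)=u+\frac12F''(y_*)u^2+O(|u|^3/N^2)$ on $I'$. Hence
\eqref{eq:flow} gives
\[
 m(t)-y_*=\varsigma A-\tfrac12c_FA^2+\Ot(N^{-1/2}).
\]
We also have $|m(s)-y_*|\le CN^{4/5}e^{-s}$, and so
$\exp\int_r^sF'(m)\asymp e^{r-s}$. The difference
$e=v-\varsigma^2-(2c_F+c_G)(m-y_*)$ satisfies $e(0)=O(N)$ and
$\dot e=2F'(m)e+O((m-y_*)^2/N)$. Thus $e(t)=O(Ne^{-2t})=\Ot(N^{2/5})$. In the
same way, $w=(c_F+c_G)\varsigma^2+O(Ne^{-t})$ and $h=h_j+O(e^{-t})$, where
$h_j$ is the stationary value in \eqref{eq:odes}. Substituting these
expansions into \eqref{eq:edgeworth} and using \eqref{eq:duhamel} proves (b).
\end{proof}

\section{The overlap and the invariant measure}\label{sec:overlap}

Fix the initial configuration $\sigma$, with $k$ ones. For a configuration
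$\eta$ with $y$ ones, let $J(\eta)$ be the number of sites occupied in both
$\sigma$ and $\eta$, and put
\[
 z=(z_1,z_2)=\Bigl(\frac{y-y_*}\varsigma,\ \frac{J(\eta)-ky/n}\beta\Bigr),
\]
with $z_2=0$ if $k\in\{0,n\}$. Given the count path and $J(\sigma_t)$, the
configuration $\sigma_t$ is uniform, by symmetry. Let $\mathrm{PB}(p)$ be the
law of a sum of independent Bernoulli variables with parameters
$p_1,\dots,p_k$.

\subsection{A Bernoulli representation}

\begin{lemma}\label{lem:pb}
Condition on the count path up to time $t$, with $K_t=y$. Then $J(\sigma_t)$
has a law $\mathrm{PB}(p)$, and under the uniform law on level $y$ the
statistic $J$ has a law $\mathrm{PB}(p^0)$, where
\[
 p_i\ge p_i^0\quad(1\le i\le k),\qquad\sum_i(p_i-p_i^0)=\Delta_t .
\]
In particular, the conditional law of $\sigma_t$ is within $\Delta_t$ of the
uniform law in total variation.
\end{lemma}

\begin{proof}
Put $f(x)=\E[(x-1)^Jx^{k-J}]$. Then $J\sim\mathrm{PB}(p)$ if and only if
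$f(x)=\prod_i(x-p_i)$. A death from $y$ lowers $J$ with probability $J/y$, and
a birth raises it with probability $(k-J)/(n-y)$. The new polynomial
$\tilde f$ satisfies, respectively,
\[
 x^{y-1-k}\tilde f=\frac1y\bigl(x^{y-k}f\bigr)',\qquad
 (x-1)^{n-y-1-k}\tilde f=\frac1{n-y}\bigl((x-1)^{n-y-k}f\bigr)'.
\]
The expressions in brackets are polynomials. Each step thus consists of one
differentiation and of inserting or deleting zeros at $0$ or $1$. These
operations keep all zeros in $[0,1]$.

They also preserve the coordinatewise order between two sorted lists of zeros.
This is clear for insertion and deletion. For simple zeros $x_i$, a critical
point $x$ solves $\sum_i(x-x_i)^{-1}=0$, and implicit differentiation shows
that it increases with each $x_i$. Multiple zeros follow by continuity.

The uniform law on level $k$ arises from $\mathbf0$ by $k$ births, so its
zeros lie in $[0,1]$. The point mass at $\sigma$ has all its zeros at $1$. Run
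both laws along the given path. The first stays uniform, which proves
$p_i\ge p_i^0$. Finally, each jump multiplies $\E J-ky/n$ by $1-1/r$, and the
initial value is $k(n-k)/n$.
\end{proof}

\subsection{The conditional likelihood ratio}
Let $\Lambda$ be the density of the conditional law in Lemma~\ref{lem:pb} with
respect to the uniform law on level $y$.

\begin{lemma}\label{lem:lr}
Let $1\le k\le n/2$ and $|z_1|\le L$. Put $\tilde B=\Delta_t/\beta$ and
$M=1+|z|+\tilde B$. If $M\le c\beta$, then
\begin{equation}\label{eq:lr}
 \bigl|\log\Lambda-\tilde Bz_2+\tfrac12\tilde B^2\bigr|\le CM^2\tilde B/\beta .
\end{equation}
If $\alpha\in[\varepsilon_0,1-\varepsilon_0]$, then \eqref{eq:lr} also holds,
with $C=C(\varepsilon_0)$, whenever $M\le L^3$ and $\delta_t\le n^{-1/5}$.
\end{lemma}

\begin{proof}
Put $p^s=p^0+s(p-p^0)$ and $j=J(\eta)$. Let $J_i$ be the Bernoulli sum with
parameters $p^s$ and with the $i$th term omitted, and let
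$r_i=\PP(J_i=j-1)/\PP(J_i=j)$. Then
\begin{equation}\label{eq:interp}
 \frac{\dd}{\dd s}\log\mathrm{PB}(p^s)(j)
 =\sum_i(p_i-p_i^0)\,\frac{r_i-1}{1+p_i^s(r_i-1)} .
\end{equation}
The hypergeometric law $\mathrm{PB}(p^0)$ has variance
\begin{equation}\label{eq:hyp}
 \frac{k(n-k)y(n-y)}{n^2(n-1)}=\beta^2\Bigl(1+O\Bigl(\frac{1+|z_1|}{\sqrt N}\Bigr)\Bigr),
\end{equation}
and $\beta\le\sqrt N$. Suppose that $M\le c\beta$ with $c$ small. Then $J_i$
has variance $v_i=\beta^2(1+O(M/\beta))$, and
$j-\E J_i=\beta(z_2-s\tilde B)+O(1)$. The support of $J_i$ contains every
integer within $v_i$ of its mean, so $0<r_i<\infty$.

Tilt the law of $J_i$ by $r_i^{J_i}$. The result is again a Bernoulli sum, and
it gives equal mass to $j-1$ and $j$. By log-concavity, both are modes.
Darroch's theorem \cite{Darroch} states that a mode of a Bernoulli sum is
within distance one of its mean. The tilted mean is therefore $j+O(1)$. Under
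the tilt $e^{aJ_i}$, the mean is increasing in $a$. For $|a|\le1$ it equals
$\E J_i+v_ia(1+O(|a|))$, because the third cumulant of a Bernoulli sum is
bounded by its variance. It follows that
\[
 \log r_i=(z_2-s\tilde B)/\beta+O(M^2/\beta^2).
\]
Inserting this into \eqref{eq:interp} and integrating over $s$ gives
\eqref{eq:lr}.

For the second assertion we may assume $c\beta<M\le L^3$, so that
$k\le CL^6$. The variance formula gives $\sum_i(p_i^0-y/n)^2\le k^2/n=o(1)$,
and $\Delta_t\le k\delta_t=o(1)$. Hence all $p_i^s$ stay away from $0$ and
$1$. The fractions in \eqref{eq:interp} are then bounded, also when
$r_i\in\{0,\infty\}$, and $|\log\Lambda|\le C\tilde B\beta$. Since
$\beta\le CM$, each term on the left of \eqref{eq:lr} is at most
$CM^2\tilde B/\beta$.
\end{proof}

\subsection{Approximation of the invariant measure}
Define the reference measure
$\nu(\eta)=\varsigma^{-1}\varphi(z_1)/\binom ny$. Its total mass is
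$1+O(1/N)$.

\begin{lemma}\label{lem:eq}
If $K_0\in I$ and $t\ge L$, then
\[
 \|\operatorname{Law}(\sigma_t)-\nu\|_1+\|\mu-\nu\|_1\le C(N^{-1/2}+\mu_\partial).
\]
Moreover, with $x=u/\varsigma$,
\[
 \sum_{y:|x|\le L}\Bigl|\pi(y)-\frac{\varphi(x)}\varsigma
 \Bigl(1+\frac{P_0(x,0)}\varsigma\Bigr)\Bigr|\le\Ot(N^{-3/5})+C\mu_\partial .
\]
\end{lemma}

\begin{proof}
At time $L$, both $A$ and $\E[\Delta_L;\mathcal S]$ are $O(Ne^{-L/2})$. By
Lemma~\ref{lem:local}, the law of $K_L$ has the expansion claimed for $\pi$.
By Lemma~\ref{lem:pb}, the law of $\sigma_L$ is then within $CN^{-1/2}$ of
$\nu$. Averaging over an initial state with law $\mu$ and using
Lemma~\ref{lem:pi} proves both assertions about the invariant law. The bound
for $t>L$ follows because the distance to $\mu$ is nonincreasing.
\end{proof}

\section{The uniform convergence profile}\label{sec:uniform}

\subsection{Stability of Gaussian mixtures}
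Put $e(V,z)=\exp(V\cdot z-|V|^2/2)$. If $|V|\ge4|z|$, then
$e(V,z)\le e^{-|V|^2/4}$. Hence, for every $p\ge0$,
\begin{equation}\label{eq:weight}
 (1+|V|)^p\,e(V,z)\le C_p(1+|z|)^p\bigl(1+e(V,z)\bigr).
\end{equation}
This inequality is what allows estimates that are uniform in time, with no
logarithmic loss and no moment assumption on $V$.

\begin{lemma}\label{lem:mix}
\begin{enumerate}
\item[(a)] $|\T(aV)-\T(V)|\le C|\log a|$ for every $a>0$.
\item[(b)] Let $V=(c_1e^{S_1},c_2e^{S_2})$ and $V'=(c_1e^{S_1'},c_2e^{S_2'})$,
with $c_1,c_2\in\R$. If $|\E g(S)-\E g(S')|\le x$ for all test functions, then
$|\T(V)-\T(V')|=\Ot(x+1/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\varphi_2$ the planar Gaussian density,
\[
 1-\T(V)=\int\varphi_2(z)\min\{1,\E e(V,z)\}\,\dd z
 =\int\min\{\varphi_2(z),\E\varphi_2(z-V)\}\,\dd z .
\]
By \eqref{eq:weight}, the derivative of $\min\{1,\E e(aV,z)\}$ in $\log a$ is
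$O((1+|z|)^2)$. This proves (a). For (b), restrict the last integral to
$|z|\le L$. There $\varphi_2(z-V)$ is $\Ot(1)$ times a test function of $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
Constants may now depend on $\varepsilon_0$. We may assume that $n$ is large
and, by reflection, that $k\le n/2$. Then $N\asymp n$ and $\beta^2\asymp k$.
Put $\ee=(k+n^{\gamma})^{-1/2}$, so that $cn^{-1/2}\le\ee\le n^{-1/4}$. Put
$\hat\delta=e^{-\gamma t}\hat H'$, so that $\hat B\asymp\beta\hat\delta$. If
$k=0$, then $\Lambda=1$ and $\hat B=0$; in that case we set $\hat\delta=0$ and
ignore the overlap.

\smallskip
\emph{Step 1: the size of $\hat\delta$.} We claim that
$\mathcal E=\{\hat\delta\le C\ee(1+|\hat V|)\}$ has probability
$1-\Ot(n^{-3/5})$. The bound $\hat\delta\le C\hat B/\sqrt k$ settles the case
$k\ge\min\{n^\gamma,y_*/2\}$. Otherwise, put
$e_0=1-\vartheta-\gamma(1-\theta)$ and $e_1=\vartheta-\gamma\theta$, so that
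$|e_i|\le1$. By \eqref{eq:identities},
\[
 R/F=-\gamma/u-e_0/a_0+e_1/a_1 .
\]
The left side equals $1/n$ at $y=0$ and $-1/n$ at $y=n$. Hence
$|e_i|\le C\ell_i/n$. It follows that $|e_i\log(a_i(y_*)/a_i(k))|\le C$ and
$\E[e_i^2\log^2(W_i/a_i(k))]\le C/n$. By Chebyshev's inequality,
$\log H_\vartheta(W)-\gamma\log H_\theta(W)\le C$ with probability $1-O(1/n)$.
Lemma~\ref{lem:entrance} transfers this bound to $(\hat H,\hat H')$. Since
$|k-y_*|\asymp n$, we obtain, with the required probability,
\[
 \hat\delta\le C(e^{-t}\hat H)^\gamma\le C(|\hat A|/\sqrt n)^\gamma
 \le C\ee(1+|\hat V|).
\]

\smallskip
\emph{Step 2: the law given the entrance.} Let
$\mathcal R=\{\eta:|z_1|,|z_2|\le L\}$ and $M=1+|z|+|\hat V|$. Let
$\mathcal F_\tau$ be generated by the count path up to $\tau$. We claim that,
on $\mathcal E$ and for $\eta\in\mathcal R$,
\begin{equation}\label{eq:conditional}
 \PP(\sigma_t=\eta\mid\mathcal F_\tau)
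 =\nu(\eta)\,e(\hat V,z)\bigl(1+O(\ee M^3)\bigr)+\mathrm{err}(\eta),
\end{equation}
where $\sum_{\mathcal R}|\mathrm{err}|\le C(n^{-1/2}+\mu_\partial)$.

If $t-\tau>L$, then $|\hat V|\le Cne^{-L/2}$ and Lemma~\ref{lem:eq} applies.
If $t<\tau$, the left side vanishes, and the main term is negligible because
$|\hat A|\ge cn^{3/10}$. Now let $0\le t-\tau\le L$, and apply
Lemma~\ref{lem:local} to the path after $\tau$. By \eqref{eq:flow},
\[
 \tilde B=B'(1+\varepsilon),\qquad B'=\hat B\bigl(1+O(|\hat A|/\sqrt n)\bigr),
\]
where $B'$ is $\mathcal F_\tau$-measurable.

Suppose that $|\hat V|>L^2$. The main term is again negligible. By
Lemma~\ref{lem:local}(a), outside an event of probability $\Ot(1/n)$, either
$|z_1(\sigma_t)|>L$ or $\tilde B\ge L^2/6$. In the second case
Lemma~\ref{lem:pb} and Hoeffding's inequality give $z_2(\sigma_t)>L$ with
probability $1-O(1/n)$. So the left side has total mass $\Ot(1/n)$ on
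$\mathcal R$.

Suppose finally that $|\hat V|\le L^2$. Then $e^{\tau-t}\le CL^2n^{-3/10}$.
This follows from the bound on $\hat A$ if $k\notin I$, and from the bound on
$\hat B$ if $k\in I$. Hence Lemma~\ref{lem:local}(b) applies. On
$\mathcal S\cap\{|\varepsilon|\le L^{-5}\}$ we have
$\tilde B/\beta\asymp\delta_t\le C\ee M$, and Lemma~\ref{lem:lr} gives
\[
 \Lambda=e^{B'z_2-B'^2/2}
 \bigl(1+\varepsilon B'(z_2-B')+\Ot(\varepsilon^2)+O(\ee M^3)\bigr).
\]
The complement of this event has probability $\Ot(1/n)$, and also
$\E[|\varepsilon|;\mathcal S,|\varepsilon|>L^{-5}]=\Ot(1/n)$. Take expectations
on $\{K_t=y\}$. By Lemma~\ref{lem:local}(b), up to errors whose sum over $y$
is $\Ot(n^{-3/5})$,
\begin{align*}
 \PP(K_t=y\mid\mathcal F_\tau)
 &=\varsigma^{-1}\varphi(z_1-\hat A)\bigl(1+O(M^3/\sqrt n)\bigr),\\
 \E[\varepsilon;K_t=y,\mathcal S\mid\mathcal F_\tau]
 &=\varsigma^{-1}\varphi(z_1-\hat A)\,O(M/\sqrt n).
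\end{align*}
The errors, including the term $\Ot(\varepsilon^2)$, are multiplied by
$\Ot(1)e^{B'z_2-B'^2/2}$. This exponential has bounded average on each level.
Indeed, by \eqref{eq:hyp} and the bound on third cumulants, the average of
$e^{B'z_2}$ has logarithm
$\frac12B'^2(1+O(L/\sqrt n+B'/\beta))=\frac12B'^2+o(1)$. Finally, replacing
$B'$ by $\hat B$ costs a factor $1+O(M^3/\sqrt n)$. This proves
\eqref{eq:conditional}.

\smallskip
\emph{Step 3: averaging.} Put $\mathcal L(z)=\E[e(\hat V,z);\mathcal E]$ and
$\psi=\min\{1,\mathcal L\}$. By \eqref{eq:weight}, the average of the main
term in \eqref{eq:conditional} over $\mathcal E$ is
\[
 \nu(\eta)\bigl\{\mathcal L(z)+O\bigl(\ee(1+|z|)^3\bigr)(1+\mathcal L(z))\bigr\}.
\]
For $|a|\le1$ we have
$|\min\{1,\mathcal L+a(1+\mathcal L)\}-\psi|\le2|a|$. By Hoeffding's
inequality, $z$ has Gaussian tails under $\nu$. Together with
Lemma~\ref{lem:eq}, this gives
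\[
 1-\D(t;\sigma)=\sum_{\eta:|z_1|\le L}\nu(\eta)\psi(z)+O(\ee+\mu_\partial).
\]

\smallskip
\emph{Step 4: passage to the Gaussian.} By \eqref{eq:weight} and the
definition of $\mathcal E$,
\[
 |\partial_1\psi|\le C(1+|z|),\qquad|\partial_2\psi|\le C\beta\ee(1+|z|).
\]
We use the non-uniform Berry--Esseen inequality \cite[Chapter 8]{CGS}: a
centred Bernoulli sum $S$ of variance $v$ satisfies
$|\PP(S\le r\sqrt v)-\Phi(r)|\le Cv^{-1/2}(1+|r|)^{-3}$. With \eqref{eq:hyp},
the distribution function of $z_2$ on a level differs from $\Phi(r)$ by at
most $C\beta^{-1}(1+|z_1|)(1+|r|)^{-3}$. Integrating by parts, we may replace
$z_2$ by a standard Gaussian at a cost $C\ee(1+|z_1|)^2$. The remaining sum
over $z_1$ is a Riemann sum with error $O(n^{-1/2})$. Therefore
\[
 \D(t;\sigma)=\T(\hat V)+O(\ee+\mu_\partial).
\]
By Lemmas~\ref{lem:entrance} and~\ref{lem:mix}(b),
$\T(\hat V)=\T(V_k(t))+\Ot(n^{-3/5})$. \qed

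\section{Arbitrary parameters and the cutoff criterion}\label{sec:all}

\subsection{Proof of Theorem~\ref{thm:all}(b)}
It suffices to prove convergence along a subsequence of any given sequence of
times and initial states. Assume $k\le n/2$. Put $U=(A,\beta B/(1+\beta))$,
and define $\hat U$ from $\hat V$ in the same way. Pass to a subsequence on
which $\beta$ and $k(1-\alpha)$ converge in $[0,\infty]$, and the law of $U$
converges vaguely to a subprobability measure. By Lemma~\ref{lem:entrance},
the law of $\hat U$ has the same vague limit. Since $J\le\min\{k,K_\tau\}$ at
time $\tau$,
\begin{equation}\label{eq:Deltatau}
 \Delta_\tau\le2\min\{N,k(1-\alpha)\},\qquad
 \beta\hat B=(1+o(1))\Delta_\tau e^{-\gamma(t-\tau)}.
\end{equation}

We condition on $\mathcal F_\tau$. The statistic
$(z_1,(J-ky/n)/(1+\beta))$ is tight under $\nu$. If $|\hat U|\to\infty$, its
value at $\sigma_t$ tends to infinity in probability. This is clear when
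$t<\tau$. Otherwise $t-\tau\le L$ by \eqref{eq:Deltatau}, and
Lemma~\ref{lem:local}(a) gives
\[
 z_1=(1+o(1))\hat A+O_\PP(1),\qquad\Delta_t=(1+o_\PP(1))\beta\hat B.
\]
Given the path, $J-ky/n$ has mean $\Delta_t$ and variance at most
$2\beta^2+\Delta_t$, so Chebyshev's inequality applies. The Gaussian--Poisson
laws defining $\T_k^\circ$ have the same property. Thus large displacements
contribute negligibly to both $1-\D(t;\sigma)$ and $1-\T_k^\circ(t)$.

It remains to identify the conditional law when $\hat U$ is bounded. As in
Section~\ref{sec:uniform}, we then have $e^{\tau-t}\le CN^{-3/10}$. If
$t-\tau>L$, then $\hat U\to0$ and Lemma~\ref{lem:eq} applies. Otherwise, by
Lemma~\ref{lem:local}, $z_1(\sigma_t)$ is within $o(1)$ in total variation of
the discretised law $\mathcal N(\hat A,1)$, and
$\Delta_t=(1+o_\PP(1))\beta\hat B$. There are three cases.

\emph{Case 1: $\beta\to\infty$.} By Lemma~\ref{lem:lr}, the density of the
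conditional law with respect to $\nu$ is $e(\hat U,z)+o(1)$ in $L^1(\nu)$ on
bounded sets of $z$. Under $\nu$, the vector $z$ is asymptotically standard
Gaussian. Both facts also hold for the Gaussian--Poisson laws, after the
Poisson coordinate is standardised.

\emph{Case 2: $k(1-\alpha)$ is bounded.} By \eqref{eq:Deltatau},
$\beta\hat B\to0$. The vague limit is thus carried by the first axis. By
Lemma~\ref{lem:pb}, the second coordinate can be dropped in both models.

\emph{Case 3: $\beta$ is bounded and $k(1-\alpha)\to\infty$.} Then
$k\to\infty$, $k/n\to0$, $\alpha\to0$ and $ky/n=\beta^2+o(1)$. We show that
$J(\sigma_t)$, given the path, is within $o_\PP(1)$ of
$\Poi(\beta^2+\beta\hat B)$. A Bernoulli sum is within $\sum p_i^2$ of the
Poisson law with the same mean, so it suffices to prove $\sum p_i^2\to0$. The
sum $\sum(p_i^0)^2$ is the hypergeometric mean minus the variance, and it
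tends to zero. This is enough if $\Delta_\tau$ is bounded, since then
$\Delta_t\to0$.

Suppose that $\Delta_\tau\to\infty$. Put $\bar p=\E J/k$, with the expectation
conditional on the path. Let $-\phi\bar p^2$ be the covariance of the spins at
two initially occupied sites. Then
\[
 \sum_ip_i^2=(\E J)^2\bigl(1/k+(1-1/k)\phi\bigr),\qquad\phi\ge0 .
\]
Since $\sum p_i^2\le\E J$, we have $\phi\le2/\Delta_\tau$ at time $\tau$. A
death maps $\phi\bar p^2$ to $(1-2/r)\phi\bar p^2+\bar p^2/r^2$ and multiplies
$\bar p$ by $1-1/r$. A birth maps it to
$(1-2/r)\phi\bar p^2+(1-\bar p)^2/r^2$ and increases $\bar p$. As
$\bar p\ge y/n$, each jump raises $\phi$ by at most $(y-1)^{-2}$. On
$\mathcal S$ there are $O_\PP(NL)$ jumps in $[\tau,t]$, all with $y\ge N/2$.
Hence $\phi=o_\PP(1)$ at time $t$, when $\E J$ is bounded. This proves the
claim.

In each case, $1-\D(t;\sigma)$ and $1-\T_k^\circ(t)$ converge to the same
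limit: the mass shared by the limiting reference law and the mixture of the
limiting conditional laws over the common vague limit. \qed

\subsection{Sufficiency of the criterion}
Assume \eqref{eq:criterion}. Then $\mu_\partial\to0$ by Lemma~\ref{lem:pi}, so
part (b) applies. We have $\T_k^\circ\to1$ if $|U|\to\infty$ in probability,
and $\T_k^\circ\to0$ if $U\to0$ in probability. Let $\rho_k(t)$ be the value
of $|U|$ when $W_i$ is replaced by $1+a_i(k)$. Uniformly in $a>0$,
$\log\Gamma_a=\log(1+a)+O_\PP(1+1/a)$. A shape below one occurs only for
$k\in\{0,n\}$, where $B=0$. By \eqref{eq:iota} and its reflection,
$(1-\theta)/\ell_0\le1/\iota_1$ and $\theta/\ell_1\le1/\iota_2$. Hence
\[
 \log|U|=\log\rho_k(t)+O_\PP(1+1/\iota_{\min}),
\]
uniformly in $k$ and $t$. Each $\log\rho_k$ decreases at a rate between $1/2$
and $1$. If $t^*$ solves $\max_k\rho_k(t^*)=1$, it follows that
$\tmix(\epsilon)=t^*+O(1+1/\iota_{\min})$ for every fixed $\epsilon$. Taking
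$k=\lceil y_*+N^{4/5}\rceil$ shows that $t^*\ge c\log N$. By
\eqref{eq:criterion}, the error is $o(t^*)$.

\subsection{Necessity of the criterion}
Let $\trel$ be the inverse spectral gap of the count chain. Since
$\tmix(\epsilon)\ge\trel\log(1/(2\epsilon))$, there is no cutoff if
$\tmix(1/4)=O(\trel)$ along a subsequence.

We use two facts from \cite[Theorems 1.1 and 1.2]{CS}. Let $i_0$ be a median
of $\pi$. First, the $1/8$-mixing time of the count chain is at most an
absolute constant times the larger of $\sum_{y<i_0}\pi[0,y]/q(y)$ and its
reflection. Second, for $j<i_0$,
\[
 \pi[0,j]\sum_{y=j}^{i_0-1}\frac1{q(y)}\le2\trel,
\]
and likewise after reflection. Suppose that $k_0$ and $T_0$ satisfy
\begin{equation}\label{eq:three}
\begin{gathered}
 \Sigma(k_0)\le CT_0,\qquad
 \min\{\pi[1,k_0],\pi[k_0,n-1]\}\ge c\pi[1,n-1],\\
 \max_\sigma\E\min\{1,\Delta_{CT_0}\}\le1/8 .
\end{gathered}
\end{equation}
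Write $\pi[0,y]=\pi(0)+\pi[1,y]$ for $y<k_0$, and use
$\pi[0,y]\le C\pi[0,k_0]$ for $k_0\le y<n$. The second fact, with $j=0$ and
$j=k_0$, then bounds the count mixing time by $C(T_0+\trel)$. By
Lemma~\ref{lem:pb}, the same bound holds for $\tmix(1/4)$. So it is enough to
verify \eqref{eq:three} with some $T_0=O(\trel)$. If \eqref{eq:criterion}
fails, one of the following cases holds along a subsequence. Constants may now
depend on that subsequence.

\emph{Case 1: $N\to\infty$ and, say, $\iota_1\log N$ is bounded.} Take
$k_0=\lfloor y_*\rfloor$ and $T_0=\log N$. Lemma~\ref{lem:pi} gives the first
two conditions. For the third, $\Delta$ vanishes if $k\in\{0,n\}$. Otherwise
$\E[\tau\wedge\zeta]\le C\log N$, $\Delta_\zeta=0$, and
$\Delta_{\tau+4\log N}=o_\PP(1)$ by \eqref{eq:Deltatau} and
Lemma~\ref{lem:local}(a). Testing the spectral gap with the indicator of
$\{0\}$ gives
\[
 1/\trel\le\iota_1+\frac{\iota_1\pi(0)}{\pi[1,n]}\le\iota_1+Ce^{-cN}\le C/T_0 .
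\]

\emph{Case 2: $N$ is bounded.} By reflection, assume $\alpha\le1/2$, so that
$y_*$ is bounded. Take $k_0=1$ and $T_0=1/d(1)$. For $1\le y<n$,
\eqref{eq:logslope} gives $b(y)/d(y)\le C/y$, and directly
$d(y)\ge d(1)y^2(n-y)/n$. Therefore
\[
 \sum_{y=1}^{n-1}\frac{\pi[y,n-1]}{q(y-1)}
 =\sum_{j=1}^{n-1}\frac1{d(j)}\sum_{y=1}^j\prod_{i=y}^{j-1}\frac{b(i)}{d(i)}
 \le CT_0 .
\]
This sum bounds both $\Sigma(1)$ and, for $1\le k<n$, the mean of $\zeta$. Its
first term shows that $\pi[1,n-1]\le C\pi(1)$. Thus \eqref{eq:three} holds.
One of the states $1,2$ has mass at most $1/2$, and both have total jump rate
at most $C/T_0$. Testing with its indicator gives $1/\trel\le C/T_0$. This
completes the proof of Theorem~\ref{thm:all}. \qed

\section{Worst-case and boundary mixing}\label{sec:worst}

We return to the original time scale and fix $\kappa_1\le\kappa_2$. If
$\bar\iota=\max\{\iota_1,\iota_2\}=o(n)$, perturbation of the three simple
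roots of $F(n\,\cdot)/n$ gives
\begin{equation}\label{eq:perturb}
 \alpha,\theta,\vartheta=\alpha_*+O(\bar\iota/n),\quad
 \lambda,\gamma=\lambda_*+O(\bar\iota/n),\quad
 \ell_i=\frac{\iota_{i+1}}{\kappa_{i+1}}\bigl(1+O(\bar\iota/n)\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rate}}
Here $\mu_\partial$ is exponentially small, and the error in
Theorem~\ref{thm:uniform} is $O(n^{-1/2})$.

\smallskip
\emph{Optimisation over the initial state.} Let
$t=T_n^{(0)}+s/\lambda_*\in[0,L]$ and $k\le\sqrt n$. In $V_k(t)$, replace the
quantities in \eqref{eq:perturb} by their limits, and replace $W_1$ by $n-k$.
The variable $\log(W_1/(n-k))$ is independent of $W_0$ and has mean and second
moment $O(1/n)$. So these replacements change the expectations of test
functions by $\Ot(1/n)$. The resulting vector is a deterministic vector of
length $1+O(k/n)$, multiplied by $Y_{0,k}(s)$. By Lemma~\ref{lem:mix},
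\[
 \D(t;\sigma)=\T(Y_{0,k}(s))+O(n^{-1/2}).
\]
As in \cite{KX}, additivity of gamma variables and \eqref{eq:scalar} show that
$\T(Y_{0,k}(s))$ is strictly decreasing in $k$.

Let $\sqrt n<k\le n/2$ and $r=Ce^{-s}n^{-(1-\alpha_*)/2}$. Each of the
inequalities $|V_k(t)|\le r$ and $r\le Y_{0,0}(s)$ holds with probability
$1-O(1/n)$. Hence
\[
 \T(V_k(t))\le\mathcal G(r)+O(1/n)\le\mathcal P_0(s)+O(1/n).
\]
Reflection treats $k>n/2$, and \eqref{eq:worstuniform} follows for $t\le L$.
It extends to $t>L$ by monotonicity, since $\mathcal P_i(s)\le Ce^{-cs}$.

Now fix $s$. The same bounds show that, for large $n$, the maximum defining
$\D(T_n+s/\lambda_*)$ is attained at $\mathbf0$ if $\kappa_1<\kappa_2$, and at
$\mathbf0$ or $\mathbf1$ if $\kappa_1=\kappa_2$. It therefore suffices to
expand the distance from $\mathbf0$, which is the distance between the count
laws.

\smallskip
\emph{The second-order term.} Put $Y=Y_{0,0}(s)$ and
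\[
 f_0(x)=\varphi(x)-\E\varphi(x+Y),\qquad
 f_1(x)=\varphi(x)P_0(x,0)-\E\bigl[\varphi(x+Y)P_0(x,-Y)\bigr].
\]
Apply Lemma~\ref{lem:local} after $\tau$, using part (b) if $|\hat A|\le L^2$
and part (a) otherwise. Then replace $\hat A$ by $-Y$, using
Lemma~\ref{lem:entrance} and the replacements above. With
Lemmas~\ref{lem:pi} and~\ref{lem:eq}, we obtain
\[
 \D(t;\mathbf0)=\sum_y\bigl(\pi(y)-\PP(K_t=y)\bigr)_+
 =\frac1\varsigma\sum_{y:|x|\le L}\Bigl(f_0(x)+\frac{f_1(x)}\varsigma\Bigr)_+
 +\Ot(n^{-3/5}).
\]
The ratio $\E\varphi(x+Y)/\varphi(x)$ decreases strictly from $\infty$ to $0$.
So $f_0$ is negative for $x<-z$ and positive for $x>-z$. By
\eqref{eq:weight},
$|f_1(x)|\le C(1+|x|)^3(\varphi(x)+\E\varphi(x+Y))$. Hence the summand
vanishes where the ratio exceeds $2$, and elsewhere
$|f_1|\le C(1+|x|)^3\varphi$. The derivative of $(f_0)_+$ has bounded
variation, so its Riemann sum is $\mathcal P_0(s)+O(1/n)$. Dominated
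convergence now gives
\[
 \D(t;\mathbf0)=\mathcal P_0(s)+\frac1\varsigma\int_{-z}^\infty f_1+o(n^{-1/2}).
\]
Since $(\varphi\,\mathrm{He}_{i-1})'=-\varphi\,\mathrm{He}_i$, we have
\[
 \int_{x}^\infty\varphi(x'-A)P_0(x',A)\,\dd x'
 =\varphi(x-A)\Bigl\{h_0+\frac{c_F+c_G}6(x^2-1)
 -\frac{4c_F+c_G}6A(2A-x)\Bigr\}.
\]
The terms in braces that do not involve $A$ cancel, because $f_0(-z)=0$. Thus
\[
 \int_{-z}^\infty f_1=\frac{4c_F+c_G}6\,\E\bigl[Y(2Y-z)\varphi(z-Y)\bigr].
\]
In the original time scale,
\[
 c_F=\frac{\varsigma^2F''(y_*)}\lambda\to-2(1-2\alpha_*),\qquad
 c_G=\frac{G'(y_*)}\lambda\to3(1-2\alpha_*).
\]
Also $(1-2\alpha_*)/\varsigma=(\kappa_2-\kappa_1+o(1))/\sqrt{n\kappa_1\kappa_2}$.
This proves \eqref{eq:second}.

\smallskip
\emph{Non-vanishing.} The function $z(s)$ is defined by $\Xi(s,z)=1$, where
$\Xi(s,z)=\E e^{zY-Y^2/2}$. We have $\partial_z\Xi>0$, and $\Xi(s,z)\to0$ as
$s\to-\infty$ for fixed $z$. So $z(s)$ is differentiable and tends to
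$+\infty$ as $s\to-\infty$. Choose $s$ with $z'(s)<0$. At this point
\[
 0<\partial_s\Xi=\E\bigl[Y(Y-z)e^{zY-Y^2/2}\bigr].
\]
Hence $\E[Y(2Y-z)\varphi(z-Y)]>0$, and $\mathcal Q(s)<0$ if
$\kappa_1<\kappa_2$. \qed

\subsection{Proof of Theorem~\ref{thm:phases}}
Since $F(n\alpha_*)\ge0\ge F(n/2)$, we have $\alpha\in[\alpha_*,1/2]$, so
Theorem~\ref{thm:uniform} applies. Also $\lambda\asymp1+\iota/n$. The cutoff
criterion thus follows from Theorem~\ref{thm:all}. In (a)--(c) we have
$\mu_\partial\to0$.

(a) Let $E$ be standard exponential. For $k=0$, \eqref{eq:perturb} and
$\Gamma_{\ell_0}\overset d=\Gamma_{1+\ell_0}e^{-E/\ell_0}$ give
\[
 \lambda^{-1}\log|A|=T_n-t+(1+o(1))E/\iota+O_\PP(1).
\]
The density of $E/\iota$ tends to zero uniformly. So $|\log|A||\to\infty$ in
probability, uniformly in $t$, and
\[
 \T(V_0(t))=\PP(|A|>1)+o(1)=\min\{1,e^{-\iota(t-T_n)}\}+o(1).
\]
For $k=n$ the same holds with $T_n^{(1)}\le T_n$ in place of $T_n$. For
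$0<k<n$ we have $|V_k(t)|=O_\PP(1)e^{-\gamma(t-T_n)}$, uniformly in $k$. These
states have therefore mixed if $t-T_n\to\infty$. If instead $t-T_n$ is bounded
above, the distance from $\mathbf0$ already tends to one.

(b) We may assume that either $\iota=o(n)$ or $\iota\ge cn$. By
\eqref{eq:iota} and its reflection, $\ell_i\ge c\iota/\lambda\to\infty$. Hence
$W_i/a_i(k)\to1$ in probability, uniformly in $k$, and
$\D(t;\sigma)=\mathcal G(|\bar V_k(t)|)+o(1)$ uniformly. If $\iota=o(n)$, then
$\lambda/\gamma\to1$, and (b) follows. If $\iota\ge cn$, then
$H_\theta(k),H_\vartheta(k)\asymp1$, and $\lambda/\gamma\ge1+c'$ by
\eqref{eq:ratio}. Thus $2\gamma t_n^*=\log n+O(1)$ and
$\max_k|\bar A_k(t_n^*)|\to0$. This proves (b), and also (c) in this range.

(c) Let $1\ll\iota=o(n)$, and define $t_\partial$ by
$|\bar A_0(t_\partial)|=1$. Since $(\iota/n)\log(n/\iota)\to0$, we may replace
the exponents $\theta,\vartheta$ by $\alpha_*$ at the cost of factors
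$1+o(1)$. This shows that $t_\partial$ equals the right side of
\eqref{eq:tboundary}. By \eqref{eq:identities}, $\bar A_k$ is increasing in
$k$. Moreover, $|\bar A_n|=|\bar A_0|$ if $\kappa_1=\kappa_2$, and
$|\bar A_n|=o(|\bar A_0|)$ otherwise. So $\max_k|\bar A_k(t_\partial)|=1$ for
large $n$. For the overlap,
\[
 \bar B_k(t_\partial)^2\asymp e^{2(\lambda-\gamma)t_\partial}\,
 \frac{k(n-k)}{n^2}\Bigl(\frac{\ell_0}{k+\ell_0}\Bigr)^{2-2\alpha_*}
 \Bigl(\frac{n+\ell_1}{n-k+\ell_1}\Bigr)^{2\alpha_*}.
\]
Since $\alpha_*\le1/2$, the product of the last three factors is at most
$C\ell_0/n$. This order is attained at $k=\lfloor\ell_0\rfloor$. By
\eqref{eq:ratio}, it follows that
\[
 \max_k\bar B_k(t_\partial)^2\asymp\frac\iota n
 \exp\Bigl\{(1+o(1))\Bigl(\frac{\kappa_2}{\kappa_1^2}
 +\frac{\kappa_1}{\kappa_2^2}\Bigr)\frac{\iota\log n}n\Bigr\}.
\]
If $\iota\le(1-\epsilon)\iota_c$, this tends to zero. Then
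$t_n^*=t_\partial+o(1)$, and $\mathbf0$ attains the profile. If
$\iota\ge(1+\epsilon)\iota_c$, it tends to infinity. Then
$t_n^*-t_\partial\to\infty$, so $\bar V_0$ and $\bar V_n$ tend to zero
throughout the window. \qed

\begin{thebibliography}{99}

\bibitem{BBL}
A.~D. Barbour, G.~Brightwell and M.~Luczak.
Convergence to equilibrium for density dependent Markov jump processes.
arXiv:2505.12926.

\bibitem{BHKK}
A.~D. Barbour, K.~Hamza, H.~Kaspi and F.~C. Klebaner.
Escape from the boundary in Markov population processes.
\emph{Adv. in Appl. Probab.} 47 (2015), 1190--1211.

\bibitem{BoBrLi}
J.~Borcea, P.~Br\"and\'en and T.~M. Liggett.
Negative dependence and the geometry of polynomials.
\emph{J. Amer. Math. Soc.} 22 (2009), 521--567.

\bibitem{CS}
G.-Y. Chen and L.~Saloff-Coste.
On the mixing time and spectral gap for birth and death chains.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10 (2013), 293--321.
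arXiv:1304.4346.

\bibitem{CGS}
L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao.
\emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{Darroch}
J.~N. Darroch.
On the distribution of the number of successes in independent trials.
\emph{Ann. Math. Statist.} 35 (1964), 1317--1321.

\bibitem{DLP}
J.~Ding, E.~Lubetzky and Y.~Peres.
Total variation cutoff in birth-and-death chains.
\emph{Probab. Theory Related Fields} 146 (2010), 61--85.

\bibitem{Fu}
Y.~Fu, H.-W. Kang, W.~R. KhudaBukhsh, L.~Popovic, G.~A. Rempa{\l}a and
R.~J. Williams.
Fragility in a Togashi--Kaneko stochastic model with mutations.
\emph{SIAM J. Life Sci.} 1 (2026), 202--228.

\bibitem{HLR}
R.~He, M.~Luczak and N.~Ross.
Cutoff for the logistic SIS epidemic model with self-infection.
\emph{Adv. in Appl. Probab.} 57 (2025), 1456--1483.

\bibitem{KP}
L.~Karageorgiou and K.-I. Prodromidis.
Limit profile for the high-temperature Curie--Weiss model.
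arXiv:2510.18793.

\bibitem{KX}
W.~R. KhudaBukhsh and Y.~Xiang.
Cutoff profiles and boundary effects in the Togashi--Kaneko model of
autocatalytic reactions with weak mutations. arXiv:2610.17775.

\bibitem{LLP}
D.~A. Levin, M.~J. Luczak and Y.~Peres.
Glauber dynamics for the mean-field Ising model: cut-off, critical power law,
and metastability.
\emph{Probab. Theory Related Fields} 146 (2010), 223--265.

\bibitem{OS}
S.~Olesker-Taylor and D.~Schmid.
Limit profile for the Bernoulli--Laplace urn. arXiv:2409.07900.

\bibitem{Pitman}
J.~Pitman.
Probabilistic bounds on the coefficients of polynomials with only real zeros.
\emph{J. Combin. Theory Ser. A} 77 (1997), 279--303.

\bibitem{TK}
Y.~Togashi and K.~Kaneko.
Transitions induced by the discreteness of molecules in a small autocatalytic
system. \emph{Phys. Rev. Lett.} 86 (2001), 2459--2462.

\end{thebibliography}

\end{document}
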